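# Slaloms beside a small ultrafilter, and the Balcerzak–Plewik number

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**Chapter 0: Introduction**

**Chapter 1: Trees over many ultrafilters.** We describe a σ–centered forcing notion which helps to build almost Ramsey ultrafilters.

- 1.1 **Coherent systems** [Filters on $n$–element sets are extended to ultrafilters for all $n$ at once.]
- 1.2 **Forcing notions $\mathbb L(\bar U)$** [Complete embeddings, and what the generic sequence does.]

**Chapter 2: Catching old sequences.** We prove the preservation theorem behind the main result.

- 2.1 **Thin sets** [The property to be preserved, and how to get it.]
- 2.2 **Getting past $\mathbb L(\bar U)$** [A suitable choice of ultrafilters preserves it.]

**Chapter 3: Widening the gap.** We give $\mathfrak m_2=\mathfrak u$ and $\mathfrak m_1$ arbitrary uncountable regular values $\nu\le\delta$.

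- 3.1 **A tournament** [A finite tool, and the reason for not using products.]
- 3.2 **The iteration** [A matrix of finite support iterations.]
- 3.3 **The model** [Proof of Theorem A.]

**Chapter 4: Cutting perfect sets.** We lower the known ZFC upper bound for $\kappa_{\rm BP}$.

- 4.1 **One right guess is enough** [Many guesses at a perfect set are merged into one clopen set.]
- 4.2 **The new bound** [Proof of Theorem B, and the place of $\kappa_{\rm BP}$ relative to Cichoń's diagram.]

# Chapter 0. Introduction

Countable support iterations of proper forcing notions separate many cardinal invariants, but only in the form $\aleph_1<\aleph_2$. Getting other values is usually a new problem. The memoir of Rosłanowski and Shelah [RS] develops forcing with norms on possibilities and applies it to questions of Bartoszyński, of Matet and Pawlikowski, and of Balcerzak and Plewik. We strengthen its results on the last two.

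Matet and Pawlikowski [MP] considered cardinals $\mathfrak m_2\le\lambda\le\mathfrak m_1$ (see 0.2.2) and asked whether $\mathfrak m_1=\mathfrak m_2$. The negative answer, [RS, 6.4.6], is a model in which an interesting almost Ramsey ultrafilter has $\aleph_1$ generators while $\mathfrak m_1=\mathfrak c=\aleph_2$. Our main result frees all three values.

**Theorem A.** *Let $\nu\le\delta$ be uncountable regular cardinals with $\delta\le\mathfrak c$. There is a ccc forcing notion which keeps the value of $\mathfrak c$ and forces the following.*

1. *Some interesting almost Ramsey ultrafilter is generated by a $\subseteq^*$–decreasing sequence of length $\nu$.*
2. *If $\psi\in\omega^\omega$ and $\mathcal F$ is a family of fewer than $\delta$ infinite partial functions below $\psi$, then one slalom hits all members of $\mathcal F$.*
3. *$\mathfrak m_2=\lambda=\mathfrak u={\bf add}(\mathcal M)={\bf cof}(\mathcal M)=\nu$ and $\mathfrak m_1=\delta$.*

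The case $\nu=\aleph_1$, $\delta=\aleph_2$ gives [RS, 6.4.6]. The continuum may be enlarged beforehand, so there is no bound on the gaps.

As far as we know, all earlier models of $\mathfrak u<\mathfrak m_1$ have $\mathfrak u=\aleph_1$ and $\mathfrak c=\aleph_2$. The closest recent result is due to Mejía and Ramos-García [MR]. Using proper $\omega^\omega$–bounding forcing over a model of CH, they get $\mathfrak d=\mathfrak u<{\sf minLc}$, where ${\sf minLc}$ is a localization cardinal below both $\mathfrak m_1$ and ${\bf non}(\mathcal M)$. (Theorem A does not imply their result, as it keeps ${\bf non}(\mathcal M)$ small.) Related invariants of Borel ideals were separated with large continuum by Cieślak, Gappo, Martínez-Celis and Yamazoe [CGMY], whose main theorems do not involve $\mathfrak u$. The introduction of [RS] suggests products as a way to large continuum. For the present problem ordinary products destroy every old ultrafilter, see 3.1.2.

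Our second result is a theorem of ZFC. Balcerzak and Plewik [BP] proved $\mathfrak d\le\kappa_{\rm BP}$. The best upper bound we know of is $\kappa_{\rm BP}\le\mathfrak d(R^{\rm sPP})$, from [RS, 7.1.3].

**Theorem B.** $\kappa_{\rm BP}\le\max\{\mathfrak d,\min\{{\bf non}(\mathcal M),{\bf non}(\mathcal N)\}\}$. *In particular, $\kappa_{\rm BP}\le{\bf cof}(\mathcal M)$.*

This is a strict improvement: ${\bf cof}(\mathcal M)\le\mathfrak d(R^{\rm sPP})$, and the two are consistently different [RS, 7.1.4, 7.5.9].

## 0.1. The content of the paper

Chapters 1–3 prove Theorem A. The proof of Theorem B in Chapter 4 may be read on its own.

Several tools are borrowed. Matrix iterations, and their use to keep $\mathfrak u$ small, come from Blass and Shelah [BlS]; see also Brendle and Fischer [BF]. Laver forcing over an increasing chain of ultrafilters appears in Shelah's work on $\mathfrak u<\mathfrak a$; see Brendle [Br]. Rank arguments go back to Baumgartner and Dordal [BD]. Preservation of hitting properties by Laver–type forcing was studied in [BH] and [CGH]. Lemma 1.1.2 is the Ehrenfeucht–Mostowski argument, the tournament in 3.1.1 is that of Erdős [Er], and the perfect set in 4.2 is a version of the one of Dębski, Kleszcz and Plewik [DKP].

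The main new steps are 2.2.2, which lets thin sets survive the diagonalization of an ultrafilter, and 4.1.3.

## 0.2. Notation

As in [RS], $p\le q$ means that $q$ is the stronger condition, and names carry dots. For standard facts on Cichoń's diagram see [BJ].

**Notation 0.2.1.**

1. A *slalom* is a member $x$ of $\prod_{n}[\omega]^{\le n}$. It *hits* a partial function $f$ if $f(n)\in x(n)$ for infinitely many $n\in{\rm dom}(f)$. We say that $f$ is *below* $\psi$ if $f(n)<\psi(n)$ for all $n\in{\rm dom}(f)$.
2. $\Delta=\bigcup_{i<\omega}\{i\}\times(i+1)$, and $\{i\}\times(i+1)$ is its $i$-th *column*. For $E\subseteq\Delta$ and $n\ge1$, $[E]_n$ is the set of $n$–element subsets of $E$ contained in one column. We put $\Delta_n=[\Delta]_n$ and identify $\Delta_1$ with $\Delta$. For $a\in\Delta_n$, ${\rm col}(a)$ is the number of its column. A set $E$ is *wide* if every $[E]_n$ is infinite.
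3. For $1\le m\le n$ and $e\in[n]^m$, the map $\pi_e:\Delta_n\to\Delta_m$ sends $\{d_0<\dots<d_{n-1}\}$ to $\{d_i:i\in e\}$.
4. $s\trianglelefteq t$ means that $s$ is an initial segment of $t$, and $\ell g(t)$ is the length of $t$.
5. $M\subseteq N$ are always transitive models of ZFC. For forcing notions $\mathbb Q\in M$ and $\mathbb Q'\in N$, we write $\mathbb Q\lessdot_M\mathbb Q'$ if $\mathbb Q$ is a suborder of $\mathbb Q'$, incompatibility is preserved, and every dense subset of $\mathbb Q$ from $M$ is predense in $\mathbb Q'$. Then a filter $\mathbb Q'$–generic over $N$ meets $\mathbb Q$ in a filter generic over $M$. The plain symbol $\lessdot$ means "complete suborder".

**General Definitions 0.2.2** (see [RS, Chapters 6, 7]).

1. Consider families $Z$ of partial functions, all below one $\psi\in\omega^\omega$, such that any finitely many of their domains have infinite intersection. The cardinal $\mathfrak m_1$ is the least size of such a $Z$ for which no slalom hits all members of $Z$. The cardinal $\mathfrak m_2$ is the least size of such a $Z$ for which no $g\in\omega^\omega$ agrees infinitely often with each member of $Z$. The cardinal $\lambda$ is the least size of a basis of an ideal on $\omega$ which is not a weak $q$–point. For maximal ideals, "weak $q$–point" and "$q$–point" mean the same.
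2. An ultrafilter $\mathcal D$ on $\Delta$ is *interesting* if it contains the graph of no function from $\prod_i(i+1)$. Such a $\mathcal D$ is not a $q$–point.
3. At move $n<\omega$ of the game $G^{sR}(\mathcal D)$, Player I picks $A_n\in\mathcal D$. Player II then picks a column and a subset $b_n$ of it with $b_n\subseteq A_n$ and $|b_n|\le n$. Player II wins if $\bigcup_nb_n\in\mathcal D$.
4. $\mathcal D$ is *almost Ramsey* if Player I has no winning strategy in $G^{sR}(\mathcal D)$, and for every finite colouring of $\Delta_1\cup\dots\cup\Delta_n$ there is $A\in\mathcal D$ such that, for each $k\le n$, the colour of $a\in[A]_k$ depends only on ${\rm col}(a)$.
5. $\kappa_{\rm BP}$ is the least size of a family $\mathcal K\subseteq[\omega]^\omega$ for which there is a perfect $Q\subseteq2^\omega$ with this property: for each perfect $P\subseteq Q$, some $X\in\mathcal K$ satisfies $\{y{\restriction}X:y\in P\}=2^X$.
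6. $\mathfrak d(R^{\rm sPP})$ is the least size of a family of sequences $\langle w_i:i\in B\rangle$, with $B\in[\omega]^\omega$ and $w_i\in[\omega]^i$, such that each $\eta\in\omega^\omega$ satisfies $(\forall i\in B)(\eta(i)\in w_i)$ for one of them.

# Chapter 1. Trees over many ultrafilters

Our ultrafilter must not be a $q$–point, so its generators will be wide. We therefore use trees which choose $n$ points of one column at their $n$-th step. This needs an ultrafilter on each $\Delta_n$.

## 1.1. Coherent systems

**Definition 1.1.1.** A *coherent system* is a sequence $\bar F=\langle F_n:1\le n<\omega\rangle$ such that

- (a) $F_n$ is a proper filter on $\Delta_n$ containing the cofinite sets;
- (b) if $e\in[n]^m$ and $A\in F_m$, then $\pi_e^{-1}[A]\in F_n$.

The system is *full* if every $F_n$ is an ultrafilter. Systems are compared by coordinatewise inclusion. For a wide set $E$, $\bar F(E)$ is the coherent system whose $n$-th filter is $\{A\subseteq\Delta_n:[E]_n\subseteq^*A\}$.

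**Lemma 1.1.2.** *Every coherent system extends to a full one.*

*Proof.* By Zorn's lemma we may assume that $\bar F$ is a maximal coherent system. Let $\Delta_m=A^0\cup A^1$ be a partition. For $\varepsilon<2$ put
$$H^\varepsilon_n=\{a\in\Delta_n:[a]^m\subseteq A^\varepsilon\}.$$

Suppose that for both $\varepsilon$ there is $n_\varepsilon$ with $\Delta_{n_\varepsilon}\setminus H^\varepsilon_{n_\varepsilon}\in F_{n_\varepsilon}$. For $n\ge n_0,n_1$, consider the set of $a\in\Delta_n$ with no subset in $H^0_{n_0}\cup H^1_{n_1}$. By coherence it belongs to $F_n$. By Ramsey's theorem it is empty for large $n$, a contradiction.

So for some $\varepsilon$ every $H^\varepsilon_n$ is $F_n$–positive. Since $H_n^\varepsilon\subseteq\pi_e^{-1}[H^\varepsilon_k]$ for $e\in[n]^k$, adjoining $H^\varepsilon_n$ to $F_n$ for all $n$ gives a coherent system. By maximality $A^\varepsilon=H^\varepsilon_m\in F_m$. ∎

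## 1.2. Forcing notions $\mathbb L(\bar U)$

**Definition 1.2.1.** Let ${\rm Seq}$ be the set of finite sequences $t$ with $t(k)\in\Delta_{k+1}$ for $k<\ell g(t)$. For a full system $\bar U$ write $U(t)=U_{\ell g(t)+1}$.

A condition in $\mathbb L(\bar U)$ is a tree $T\subseteq{\rm Seq}$ with a node ${\rm stem}(T)$, comparable with all nodes of $T$, such that
$$\{a:t^\frown a\in T\}\in U(t)\qquad\text{whenever }{\rm stem}(T)\trianglelefteq t\in T.$$
We let $T\le T'$ if $T'\subseteq T$.

Two conditions are compatible exactly when each contains the stem of the other, and then their intersection is a condition. Finitely many conditions with a common stem have a common extension, so $\mathbb L(\bar U)$ is σ–centered.

**Lemma 1.2.2.** *Let $\bar U$ be a full system in $M$, and let $\bar U'$ be a full system in $N$ extending it. If $\mathcal I\in M$ is dense in $\mathbb L(\bar U)^M$ and $T'\in\mathbb L(\bar U')^N$, then some $s\in T'$ extending ${\rm stem}(T')$ is the stem of a member of $\mathcal I$. Consequently $\mathbb L(\bar U)^M\lessdot_M\mathbb L(\bar U')^N$.*

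*Proof.* Work in $M$. Give rank $0$ to the stems of members of $\mathcal I$. For $\gamma>0$, say that $t$ has rank at most $\gamma$ if it has rank $0$ or the set of $a$ such that $t^\frown a$ has rank less than $\gamma$ is in $U(t)$.

If $t$ has no rank, then $t^\frown a$ has no rank for $U(t)$–almost all $a$. So there is a condition with stem $t$ in which no node extending $t$ has a rank. It has no extension in $\mathcal I$, which is impossible. Thus every node has a rank.

Choose $s\in T'$ of least rank among the nodes extending ${\rm stem}(T')$. Since $U(s)\subseteq U'(s)$, this rank is $0$. The last assertion follows from the description of compatibility. ∎

For the generic sequence $\bar a=\langle a_k:k<\omega\rangle$ (the union of the stems) we put
$$E(\bar a)=\bigcup_{k<\omega}a_k,\qquad g_{\bar a}(k)=k+\sum_{i\le k}{\rm col}(a_i).$$

**Proposition 1.2.3.** *Let $\bar a$ be $\mathbb L(\bar U)$–generic over $M$, and let $E=E(\bar a)$.*

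1. *$g_{\bar a}$ is strictly increasing and dominates $\omega^\omega\cap M$.*
2. *$E$ is wide, and $[E]_m\subseteq^*A$ for all $m$ and $A\in U_m$.*
3. *If $\tau\in M$ is a strategy of Player I with values in $U_1$, then Player II can play against $\tau$ so that the union of her moves is a cofinite subset of $E$.*

*Proof.* By density we have:

$(*)$ if $\sigma\in M$ and $\sigma(t)\in U(t)$ for all $t\in{\rm Seq}$, then $a_k\in\sigma(\bar a{\restriction}k)$ for almost all $k$.

This gives (1), and shows that ${\rm col}(a_k)$ is eventually strictly increasing.

(2) $E$ is wide because $|a_k|=k+1$. If $A\in U_m$, then $\{a\in\Delta_{k+1}:[a]^m\subseteq A\}\in U_{k+1}$ by coherence. So $[a_k]^m\subseteq A$ for almost all $k$. In all but finitely many columns the trace of $E$ is empty or is a single $a_k$, and (2) follows.

(3) We may assume that $\tau$ is defined on all finite sequences of moves of Player II, legal or not. For $t\in{\rm Seq}$ of length $k$ and $r\le k$, let $t^r$ consist of $r+1$ empty moves (in column $0$) followed by $t(r),\dots,t(k-1)$. Put
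$$\sigma(t)=\Big[\bigcap_{r\le k}\tau(t^r)\Big]_{k+1}\in U(t).$$
By $(*)$ there is $r$ with $a_k\in\sigma(\bar a{\restriction}k)$ for all $k\ge r$. Player II makes $r+1$ empty moves, and then plays $a_k$ at move $k+1$ for $k\ge r$. These moves are legal. ∎

# Chapter 2. Catching old sequences

The slaloms of Theorem A will be read from thin sets which meet every infinite set of an inner model. To preserve this property we strengthen it, replacing points by finite sets of bounded size.

## 2.1. Thin sets

**Definition 2.1.1.**

1. For $\ell<\omega$, an *$\ell$–sequence* is a sequence $\langle x_j:j<\omega\rangle$ with $x_j\in[\omega\setminus j]^{\le\ell}$.
2. A set $W\subseteq\omega$ *catches* $M$ if for every $\ell$ and every $\ell$–sequence from $M$ there is $j$ with $x_j\subseteq W$. A family $\mathcal W$ *catches* $M$ if it is non-empty, closed under finite intersections, and each of its members catches $M$.
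3. For $g\in\omega^\omega$, a set $W$ is *$g$–thin* if $|W\cap g(n)|\le n$ for all $n$. The countable forcing notion $\mathbb C_g$ consists of the finite $g$–thin sets, ordered by inclusion.

Tails of $\ell$–sequences are $\ell$–sequences, so in (2) there are infinitely many suitable $j$. In particular, $W$ has infinite intersection with every $A\in[\omega]^\omega\cap M$.

**Lemma 2.1.2.** *Suppose that $W\in N$ catches $M$.*

1. *If $\mathbb P\in M$ and $G$ is $\mathbb P$–generic over $N$, then $W$ catches $M[G]$.*
2. *Let $g\in N$ be increasing, and let $W^*$ be the union of a filter $\mathbb C_g$–generic over $N$. Then $W^*$ is $g$–thin and $W\cap W^*$ catches $M$.*

*Proof.* (1) Let $p\in\mathbb P$, and let $\langle\dot x_j:j<\omega\rangle\in M$ name an $\ell$–sequence. In $M$ choose $p_j\ge p$ and $y_j$ with $p_j\Vdash\dot x_j=y_j$. Some $y_j$ is included in $W$. Now use density in $N$.

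(2) Clearly $W^*$ is $g$–thin. Let $s\in\mathbb C_g$, and let $\langle x_j:j<\omega\rangle\in M$ be an $\ell$–sequence. Take $j\ge g(|s|+\ell)$ with $x_j\subseteq W$. For $n\le|s|+\ell$ the set $x_j$ misses $g(n)$, and for larger $n$ we have $|s\cup x_j|\le n$. So $s\cup x_j$ is a condition, and it forces $x_j\subseteq W\cap\dot W^*$. ∎

## 2.2. Getting past $\mathbb L(\bar U)$

**Definition 2.2.1.** Let $\bar U$ be a full system in $M$, and let $\mathcal W\in N$ be a family of subsets of $\omega$.

1. A function $h:\Delta_n\to\omega$ from $M$ is *divergent* if $h^{-1}[\{k\}]\notin U_n$ for every $k$.
2. A *$\mathcal W$–extension* of $\bar U$ is a full system $\bar U'$ in $N$ which extends $\bar U$ and satisfies $h^{-1}[W]\in U_n'$ for all $n$, all $W\in\mathcal W$ and all divergent $h:\Delta_n\to\omega$ from $M$.

**Theorem 2.2.2.** *Let $\bar U$ be a full system in $M$, and suppose that $\mathcal W\in N$ catches $M$.*

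1. *There is a $\mathcal W$–extension of $\bar U$.*
2. *Let $\bar U'$ be any $\mathcal W$–extension, let $G'$ be $\mathbb L(\bar U')$–generic over $N$, and put $G=G'\cap\mathbb L(\bar U)^M$. Then $\mathcal W$ catches $M[G]$.*

*Proof.* (1) In $N$, let $F_n$ be generated by $U_n$ and the sets $h^{-1}[W]$ of 2.2.1(2). To see that $F_n$ is proper, take $A\in U_n$, $W\in\mathcal W$ and divergent $h_0,\dots,h_{\ell-1}\in M$. One $W$ is enough, since $\mathcal W$ is closed under finite intersections. In $M$ choose $b_j\in A$ with $h_i(b_j)\ge j$ for all $i<\ell$. The sets $\{h_i(b_j):i<\ell\}$ form an $\ell$–sequence in $M$. Hence for some $j$
$$b_j\in A\cap\bigcap_{i<\ell}h_i^{-1}[W].$$

If $h:\Delta_m\to\omega$ is divergent and $e\in[n]^m$, then $h\circ\pi_e$ is divergent, by coherence of $\bar U$. Thus $\bar F$ is a coherent system, and we apply 1.1.2 in $N$.

(2) Fix $W\in\mathcal W$ and $T'\in\mathbb L(\bar U')$. Let $\langle\dot x_j:j<\omega\rangle\in M$ be forced by the trivial condition of $\mathbb L(\bar U)$ to be an $\ell$–sequence. In $M$ define, for $j<\omega$ and $s\in{\rm Seq}$,
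$$y_j(s)=\{k<\omega:\text{some }T\in\mathbb L(\bar U)\text{ with stem }s\text{ forces }k\in\dot x_j\}.$$
Conditions with stem $s$ form a centered set, so $y_j(s)\in[\omega\setminus j]^{\le\ell}$.

Let $t={\rm stem}(T')$. Since $W$ catches $M$, there is $j$ with $y_j(t)\subseteq W$. Fix this $j$ and write $y$ for $y_j$.

**Claim 2.2.2.1.** *If $y(s)\subseteq W$, then $\{a:y(s^\frown a)\subseteq W\}\in U'(s)$.*

*Proof of the claim.* First note that

$(\otimes)$ if $\{a:k\in y(s^\frown a)\}\in U(s)$, then $k\in y(s)$.

Indeed, for each such $a$ choose in $M$ a condition $T_a$ with stem $s^\frown a$ forcing $k\in\dot x_j$. Their union is a condition with stem $s$, and the $T_a$ are predense above it.

For $i<\ell$ let $h_i(a)$ be the $i$-th element of $y(s^\frown a)\setminus y(s)$ if there is one, and ${\rm col}(a)$ otherwise. These functions lie in $M$. They are divergent, by $(\otimes)$ and because ${\rm col}$ is finite-to-one. So $\bigcap_{i<\ell}h_i^{-1}[W]\in U'(s)$. For $a$ in this intersection,
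$$y(s^\frown a)\subseteq y(s)\cup\{h_i(a):i<\ell\}\subseteq W.$$
The claim is proved.

By the claim we can shrink $T'$, in $N$, to a condition $T''$ with stem $t$ such that $y(s)\subseteq W$ whenever $t\trianglelefteq s\in T''$. By 1.2.2, one such $s$ is the stem of a condition $T\in\mathbb L(\bar U)^M$ which decides $\dot x_j$, say as $x$. Then $x\subseteq y(s)\subseteq W$. So $T\cap T''$ extends $T'$ and forces that the value of $\dot x_j$ in $M[G]$ is included in $W$. As $T'$ was arbitrary, we are done. ∎

# Chapter 3. Widening the gap

We build an array of models $\mathbf V_{\alpha,\xi}$ for $\alpha\le\delta$ and $\xi\le\nu$. Moving in $\xi$ adds the generators of the ultrafilter. Moving from $\alpha$ to $\alpha+1$ adds thin sets which catch the whole $\alpha$-th row, including its later stages.

## 3.1. A tournament

**Lemma 3.1.1.** *There are pairwise disjoint finite non-empty sets $J_n\subseteq\omega$ and maps $\varphi_n:[J_n]^{\le n}\to J_n$ such that for all $s,s'\in[J_n]^{\le n}$*
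$$\varphi_n(s)\in s'\quad\Rightarrow\quad\varphi_n(s')\notin s.$$

*Proof.* In a random tournament on $L$ vertices, the probability that for some $n$–element set no vertex beats all its members is at most $\binom Ln(1-2^{-n})^{L-n}$. This is less than $1$ for large $L$. So we may put a tournament on a large enough $J_n$ and choose $\varphi_n(s)$ beating every member of $s$. If $\varphi_n(s)\in s'$ and $\varphi_n(s')\in s$, these two vertices beat each other, which is impossible. ∎

We fix such $J_n,\varphi_n$ in the ground model $\mathbf V$. They will give the upper bound for $\mathfrak m_1$. They also show what goes wrong with products.

**Proposition 3.1.2.** *Let $\psi(n)=\max(J_n)+1$. Suppose that, for $i<2$, $\mathbb P_i$ adds a slalom $\dot x_i$ hitting all infinite partial functions below $\psi$ from $\mathbf V$. Then $\mathbb P_0\times\mathbb P_1$ adds a set splitting every member of $[\omega]^\omega\cap\mathbf V$.*

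*Proof.* In the extension let $S_i=\{n:\varphi_n(x_i(n)\cap J_n)\in x_{1-i}(n)\}$. By 3.1.1, $S_0\cap S_1=\emptyset$.

Let $B\in[\omega]^\omega\cap\mathbf V$ and let $(p_0,p_1)$ be a condition. For $n\in B$ choose $p_0^n\ge p_0$ forcing $\dot x_0(n)\cap J_n=s_n$. Since $\dot x_1$ hits $\langle\varphi_n(s_n):n\in B\rangle$, there are $n\in B$ and $p_1'\ge p_1$ forcing $\varphi_n(s_n)\in\dot x_1(n)$. Then $(p_0^n,p_1')\Vdash n\in\dot S_0$. So $S_0$ meets every old infinite set, and by symmetry so does $S_1$. ∎

## 3.2. The iteration

From now on $\nu\le\delta\le\mathfrak c$, with $\nu,\delta$ uncountable and regular. We use the following standard fact.

**Lemma 3.2.1** ([BlS], [BF]). *Let $\langle\mathbb P_\xi,\dot{\mathbb Q}_\xi\rangle$ and $\langle\mathbb P'_\xi,\dot{\mathbb Q}'_\xi\rangle$ be finite support iterations.*

1. *If $\mathbb P_\xi\lessdot\mathbb P'_\xi$ and $\mathbb P'_\xi$ forces $\dot{\mathbb Q}_\xi\lessdot_{\mathbf V^{\mathbb P_\xi}}\dot{\mathbb Q}'_\xi$, then $\mathbb P_{\xi+1}\lessdot\mathbb P'_{\xi+1}$.*
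2. *If $\xi$ is a limit and $\mathbb P_\zeta\lessdot\mathbb P'_\zeta$ for all $\zeta<\xi$, then $\mathbb P_\xi\lessdot\mathbb P'_\xi$.*

Below, $\mathbf V_{\alpha,\xi}$ is the extension by $\mathbb P_{\alpha,\xi}$, and statements about these models are meant to be forced. Limit ordinals are even.

**Theorem 3.2.2.** *There are finite support iterations $\langle\mathbb P_{\alpha,\xi},\dot{\mathbb Q}_{\alpha,\xi}:\xi<\nu\rangle$ of ccc forcing notions, for $\alpha\le\delta$, with the following properties.*

- (a) *$\mathbb P_{\alpha,\xi}\lessdot\mathbb P_{\beta,\xi}$ for $\alpha\le\beta\le\delta$ and $\xi\le\nu$.*
- (b) *For even $\xi<\nu$, $\mathbb Q_{\alpha,\xi}=\mathbb L(\bar U^{\alpha,\xi})$, where $\bar U^{\alpha,\xi}$ is a full system in $\mathbf V_{\alpha,\xi}$ and these systems increase with $\alpha$. All these forcing notions add the same generic sequence $\bar a^\xi\in\mathbf V_{0,\xi+1}$. We write $E_\xi=E(\bar a^\xi)$ and $g_\xi=g_{\bar a^\xi}$.*
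- (c) *For even $\xi<\nu$, $\mathbb Q_{\alpha,\xi+1}$ is the finite support product of copies of $\mathbb C_{g_\xi}$ indexed by $\beta<\alpha$. The $\beta$-th copy adds a set $W_{\beta,\xi}$.*
- (d) *For $\alpha<\delta$ and $\xi\le\nu$, let $\mathcal W_{\alpha,\xi}\in\mathbf V_{\alpha+1,\xi}$ be the closure of $\{\omega\}\cup\{W_{\alpha,\eta}:\eta\text{ even},\ \eta+2\le\xi\}$ under finite intersections. Then $\mathcal W_{\alpha,\xi}$ catches $\mathbf V_{\alpha,\xi}$.*
- (e) *For even $\xi<\nu$, $\bar U^{0,\xi}$ extends $\bar F(E_\eta)$ for all even $\eta<\xi$, and $\bar U^{\alpha+1,\xi}$ is a $\mathcal W_{\alpha,\xi}$–extension of $\bar U^{\alpha,\xi}$ for all $\alpha<\delta$.*

*Proof.* We proceed by induction on $\xi$, for all $\alpha$ at once. For $\xi=0$ clauses (a) and (d) are trivial.

*Case 1: from even $\xi$ to $\xi+1$.* We choose names for the $\bar U^{\alpha,\xi}$ by induction on $\alpha$.

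By 1.2.3(2) and (e) at earlier stages, the sets $E_\eta$ (for even $\eta<\xi$) are wide and $\subseteq^*$–decreasing. Their sequence belongs to $\mathbf V_{0,\xi}$. So $\bar F(\Delta)$ and the $\bar F(E_\eta)$ form a chain of coherent systems there. Extend its union to $\bar U^{0,\xi}$ by 1.1.2.

At $\alpha+1$ use (d) and 2.2.2(1). At a limit $\alpha\le\delta$ the union of the earlier systems generates a coherent system in $\mathbf V_{\alpha,\xi}$, and we use 1.1.2 again.

Clause (a) for $\xi+1$ follows from 1.2.2 and 3.2.1(1). The generic filter of row $0$ is included in that of any other row, so the generic sequences coincide. Clause (d) for $\xi+1$ is 2.2.2(2) with $M=\mathbf V_{\alpha,\xi}$ and $N=\mathbf V_{\alpha+1,\xi}$.

*Case 2: from $\xi+1$ to $\xi+2$, for even $\xi$.* Since $g_\xi\in\mathbf V_{0,\xi+1}$, clause (c) makes sense in every row. Subproducts are complete suborders, so (a) persists.

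For (d), write $\mathbb Q_{\alpha+1,\xi+1}=\mathbb Q_{\alpha,\xi+1}\times\mathbb C_{g_\xi}$, and let $H$ be the generic filter on the first factor. By 2.1.2(1), each $W\in\mathcal W_{\alpha,\xi+1}$ catches $\mathbf V_{\alpha,\xi+1}[H]=\mathbf V_{\alpha,\xi+2}$. By 2.1.2(2) with $N=\mathbf V_{\alpha+1,\xi+1}[H]$, so does $W\cap W_{\alpha,\xi}$.

*Case 3: $\xi\le\nu$ is a limit.* Clause (a) is 3.2.1(2). For (d), let $\dot W$ name the intersection of finitely many given sets $W_{\alpha,\eta}$. Let $\langle\dot x_j:j<\omega\rangle$ be a $\mathbb P_{\alpha,\xi}$–name for an $\ell$–sequence, and let $p\in\mathbb P_{\alpha+1,\xi}$. Choose $\zeta<\xi$ such that $p\in\mathbb P_{\alpha+1,\zeta}$ and $\dot W$ names a member of $\mathcal W_{\alpha,\zeta}$.

Let $G\ni p$ be $\mathbb P_{\alpha+1,\zeta}$–generic and put $G^-=G\cap\mathbb P_{\alpha,\zeta}$. In $\mathbf V[G^-]$ choose $q_j\in\mathbb P_{\alpha,\xi}$ and $y_j$ such that
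$$q_j{\restriction}\zeta\in G^-\qquad\text{and}\qquad q_j\Vdash\dot x_j=y_j.$$
By (d) for $\zeta$, some $y_j$ is included in $\dot W[G]$. Take $r\in G$ which is stronger than $p$ and $q_j{\restriction}\zeta$ and forces $y_j\subseteq\dot W$. Then $r\cup q_j{\restriction}[\zeta,\xi)$ extends $p$ and forces $\dot x_j\subseteq\dot W$. ∎

**Lemma 3.2.3.** *The forcing notion $\mathbb P_{\delta,\nu}$ is ccc and keeps the value of $\mathfrak c$. Every real of $\mathbf V_{\delta,\nu}$ belongs to $\mathbf V_{\alpha,\xi}$ for some $\alpha<\delta$ and $\xi<\nu$.*

*Proof.* The iteration is ccc, so we may use only countable canonical names as coordinates of conditions. Then by induction $|\mathbb P_{\delta,\xi}|\le\mathfrak c$, and the value of $\mathfrak c$ is kept.

We check by induction that $\mathbb P_{\delta,\xi}=\bigcup_{\alpha<\delta}\mathbb P_{\alpha,\xi}$. Limit steps are immediate. At a successor step, a countable $\mathbb P_{\delta,\xi}$–name for a member of $\mathbb Q_{\delta,\xi}$ is a $\mathbb P_{\alpha,\xi}$–name for some $\alpha<\delta$. If $\xi$ is even, it names a member of $\mathbb Q_{\alpha,\xi}$, because $U_n^{\delta,\xi}\cap\mathbf V_{\alpha,\xi}=U_n^{\alpha,\xi}$. If $\xi$ is odd, the same holds once $\alpha$ bounds the countably many possible supports.

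A real has a name involving only countably many conditions, so the last assertion follows. ∎

## 3.3. The model

**Conclusion 3.3.1.** *The model $\mathbf V^*=\mathbf V_{\delta,\nu}$ satisfies (1)–(3) of Theorem A.*

*Proof.* In this proof $\xi$ ranges over even ordinals below $\nu$.

(1) The sets $E_\xi$ are wide and $\subseteq^*$–decreasing. So
$$\mathcal D_n=\{A\subseteq\Delta_n:(\exists\xi)([E_\xi]_n\subseteq^*A)\}$$
is a proper filter. By 1.2.3(2), applied over $\mathbf V_{\delta,\xi}$, it includes every $U_n^{\delta,\xi}$. By 3.2.3 it is an ultrafilter, and $\mathcal D_n\cap\mathbf V_{\delta,\xi}=U_n^{\delta,\xi}$.

Let $\mathcal D=\mathcal D_1$. All its members are wide, so it is interesting. Given a finite colouring of $\Delta_1\cup\dots\cup\Delta_n$, choose a colour class $A_k\in\mathcal D_k$ for each $k\le n$, and then $\xi$ with $[E_\xi]_k\subseteq^*A_k$ for all these $k$. Deleting finitely many columns from $E_\xi$ gives the required homogeneous set.

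A strategy of Player I in $G^{sR}(\mathcal D)$ is coded by a real. So it lies in some $\mathbf V_{\delta,\xi}$ and has values in $U_1^{\delta,\xi}$. By 1.2.3(3) it is not winning. Thus $\mathcal D$ is almost Ramsey.

(2) Put $g(n)=\sum_{i\le n}\psi(i)$. For $f\in\mathcal F$ consider the infinite set
$$A_f=\{g(n)-\psi(n)+f(n):n\in{\rm dom}(f)\}.$$
By 3.2.3 and the regularity of $\delta$, all the $A_f$ lie in one $\mathbf V_{\alpha,\nu}$ with $\alpha<\delta$. By 1.2.3(1), some $g_\xi$ dominates $g$.

The set $W_{\alpha,\xi}$ is $g_\xi$–thin, so it has a cofinite subset $W$ which is $g$–thin. By 3.2.2(d) at stage $\nu$, the set $W\cap A_f$ is infinite for all $f\in\mathcal F$. Hence
$$x(n)=\{k<\psi(n):g(n)-\psi(n)+k\in W\}$$
defines a slalom hitting all members of $\mathcal F$.

(3) The $g_\xi$ form a scale, so $\mathfrak b=\mathfrak d=\nu$. The iteration adds a Cohen real over every $\mathbf V_{\delta,\xi}$, so ${\bf non}(\mathcal M)\le\nu\le{\bf cov}(\mathcal M)$. Therefore ${\bf add}(\mathcal M)={\bf cof}(\mathcal M)=\nu$.

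By (1) and $\mathfrak b\le\mathfrak u$ we get $\mathfrak u=\nu$. As $\mathcal D$ is not a $q$–point, $\lambda\le\nu$. The functions agreeing infinitely often with a given infinite partial function form a comeager set, so ${\bf cov}(\mathcal M)\le\mathfrak m_2$. Together with $\mathfrak m_2\le\lambda$ (see [MP]) this gives $\mathfrak m_2=\lambda=\nu$.

By (2), $\mathfrak m_1\ge\delta$. It remains to prove the reverse inequality.

**Claim 3.3.1.1.** $\mathfrak m_1\le\delta$.

*Proof of the claim.* For $\alpha<\delta$ the set $W_\alpha=W_{\alpha,0}$ is $g_0$–thin, and $g_0$ dominates the functions of $\mathbf V$. So there is $n_\alpha$ such that $|W_\alpha\cap J_n|\le n$ for $n\ge n_\alpha$. For these $n$ put $f_\alpha(n)=\varphi_n(W_\alpha\cap J_n)$. Let $B_\xi$ be the set of numbers of the columns met by $E_\xi$, and let
$$Z=\{f_\alpha{\restriction}(B_\xi\setminus n_\alpha):\alpha<\delta,\ \xi<\nu\text{ even}\}.$$
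The family $Z$ is bounded and has size at most $\delta$. Finite intersections of its domains are infinite.

Let $x$ be a slalom, say $x\in\mathbf V_{\alpha,\xi}$ with $\alpha<\delta$ and $\xi\ge2$. Define $h:\Delta\to\omega$ by $h(n,k)=\varphi_n(x(n)\cap J_n)$. This function lies in $\mathbf V_{\alpha,\xi}$ and is finite-to-one, hence divergent. By 3.2.2(e), $h^{-1}[W_\alpha]\in U_1^{\alpha+1,\xi}$, so $E_\xi\subseteq^*h^{-1}[W_\alpha]$. Thus for almost all $n\in B_\xi$
$$\varphi_n(x(n)\cap J_n)\in W_\alpha\cap J_n.$$
By 3.1.1, $f_\alpha(n)\notin x(n)$ for almost all $n\in B_\xi$. So $x$ fails to hit a member of $Z$. This proves the claim and Theorem A. ∎

**Conclusion 3.3.2.** *In $\mathbf V^*$, where $\mathfrak u={\bf cof}(\mathcal M)=\nu$, every subset of $2^\omega$ of size less than $\delta$ has strong measure zero, and $\mathfrak d(R^{\rm sPP})\ge\delta$.*

*Proof.* Let $Y\subseteq2^\omega$, $|Y|<\delta$, and $k_0<k_1<\dots<\omega$. Apply Theorem A(2) to the coded functions $n\mapsto y{\restriction}k_{(n+1)^2}$ for $y\in Y$. We get sets $x(n)$ of at most $n$ binary sequences of length $k_{(n+1)^2}$. Assign the members of $x(n)$ to distinct indices $i\in[n^2,(n+1)^2)$, and cut each to length $k_i$. The resulting basic open sets cover $Y$.

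Next suppose that fewer than $\delta$ sequences $\langle w_i:i\in B\rangle$ are given. Read integers as codes of finite sets. For each given sequence and $i\in B$, choose $f(i)\le i^2$ outside all sets of size at most $i$ coded in $w_i$. Let $x$ hit all these partial functions $f$, and let $\eta(i)$ code $x(i)$. Then for each given sequence there is $i\in B$ with $\eta(i)\notin w_i$. ∎

**Remark 3.3.3.** That $\mathfrak d$ may be smaller than the uniformity of strong measure zero is well known, see [GJS]. The point of 3.3.2 is that $\mathfrak u$ is small too, with an arbitrary gap.

# Chapter 4. Cutting perfect sets

The bound in [RS, 7.1.3] uses a short list of guesses at a perfect set on each of infinitely many known levels. We show that one guess per level suffices, even if we do not know on which levels the guesses are right.

## 4.1. One right guess is enough

For a perfect $P\subseteq2^\omega$ write $P[n]=\{y{\restriction}n:y\in P\}$. For $s\in2^{<\omega}$ let $[s]$ be the corresponding basic clopen set.

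**Definition 4.1.1.** Let $P\subseteq2^\omega$ be perfect.

1. A sequence $\langle C_j:j<\omega\rangle$ of clopen sets is *independent on $P$* if for every $r<\omega$ and $e\subseteq r$ there is $y\in P$ with $\{j<r:y\in C_j\}=e$.
2. For $m<n$, an *$(m,n)$–cut of $P$* is a union $C$ of sets $[u]$ with $u\in2^n$ such that, for each $s\in P[m]$, both $C$ and its complement meet $P\cap[s]$.
3. A strictly increasing sequence $\bar n=\langle n_k:k<\omega\rangle$ is a *ruler for $P$* if, for all $k$, each member of $P[n_k]$ has at least $2n_k+3$ extensions in $P[n_{k+1}]$.

**Lemma 4.1.2.** *If $m_0<m_1<\dots$ and each $C_j$ is an $(m_j,m_{j+1})$–cut of $P$, then $\langle C_j:j<\omega\rangle$ is independent on $P$.*

*Proof.* A Boolean combination of $C_0,\dots,C_{r-1}$ which meets $P$ includes $[s]$ for some $s\in P[m_r]$. So its trace on $P$ meets both $C_r$ and the complement of $C_r$. Use induction on $r$. ∎

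**Lemma 4.1.3.** *Let $\bar n$ be strictly increasing, let $a<b<\omega$, and let $t_k\subseteq2^{n_k}$ for $a<k\le b$. There is a single clopen set $C$ which is an $(n_a,n_b)$–cut of every perfect $P$ such that $\bar n$ is a ruler for $P$ and $P[n_k]=t_k$ for at least one $k\in(a,b]$.*

*Proof.* For each $s\in2^{n_a}$ and $k\in(a,b]$ such that $s$ has at least two extensions in $t_k$, choose two of them. Mark one with $0$ and the other with $1$. Let $C$ consist of those $y\in2^\omega$ which have a marked initial segment and whose longest marked initial segment carries the mark $1$. Membership in $C$ depends only on $y{\restriction}n_b$.

Let $P$ and $k$ be as in the statement, and let $s\in P[n_a]$, $\varepsilon<2$. Since $t_k=P[n_k]$, some $u\in P[n_k]$ extending $s$ is marked with $\varepsilon$. On each level $n_l$ with $k<l\le b$, at most two extensions of $s$ are marked, whereas each member of $P[n_{l-1}]$ has at least three extensions in $P[n_l]$. So we can extend $u$, level by level, to a member of $P[n_b]$ without meeting another mark. A point of $P$ through this node lies in $C$ exactly when $\varepsilon=1$. ∎

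## 4.2. The new bound

**Theorem 4.2.1.** *There is a family of at most $\max\{\mathfrak d,\min\{{\bf non}(\mathcal M),{\bf non}(\mathcal N)\}\}$ sequences of clopen sets such that on every perfect $P\subseteq2^\omega$ one of them is independent.*

*Proof.* Iterating the members of an everywhere dominating family, we get a family $\mathcal R$ of $\mathfrak d$ strictly increasing sequences such that
$$(\forall h\in\omega^\omega)(\exists\bar n\in\mathcal R)(\forall k)(n_{k+1}\ge h(n_k)).$$
In particular, every perfect set has a ruler in $\mathcal R$.

For $\bar n\in\mathcal R$ let $\Omega_{\bar n}=\prod_k\mathcal P(2^{n_k})$. It is a Cantor space, and the product of the uniform measures on it is atomless. We construct two suitable families; the smaller one proves the theorem.

*A family of size $\max\{\mathfrak d,{\bf non}(\mathcal M)\}$.* For each $\bar n\in\mathcal R$ fix a non-meager $Y_{\bar n}\subseteq\Omega_{\bar n}$ of size ${\bf non}(\mathcal M)$. To $\bar n,\bar k\in\mathcal R$ and $\bar t\in Y_{\bar n}$ assign the sequence $\langle C_j:j<\omega\rangle$, where $C_j$ is given by 4.1.3 for $a=k_j$ and $b=k_{j+1}$.

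Let $P$ be perfect, with a ruler $\bar n\in\mathcal R$. The set of $\bar t$ such that $t_k=P[n_k]$ for infinitely many $k$ is comeager, so it contains some $\bar t\in Y_{\bar n}$. Choose $\bar k\in\mathcal R$ such that every interval $(k_j,k_{j+1}]$ contains such a $k$. Then each $C_j$ is an $(n_{k_j},n_{k_{j+1}})$–cut of $P$, and 4.1.2 applies.

*A family of size $\max\{\mathfrak d,{\bf non}(\mathcal N)\}$.* Now fix non-null sets $Y'_{\bar n}\subseteq\Omega_{\bar n}$ of size ${\bf non}(\mathcal N)$. For $\bar t\in\Omega_{\bar n}$ put $C_k(\bar t)=\bigcup\{[u]:u\in t_{k+1}\}$. Take all tails of the sequences $\langle C_k(\bar t):k<\omega\rangle$ with $\bar n\in\mathcal R$ and $\bar t\in Y'_{\bar n}$.

If $\bar n$ is a ruler for $P$, the probability that $C_k(\bar t)$ is not an $(n_k,n_{k+1})$–cut of $P$ is at most
$$2^{n_k}\cdot2\cdot2^{-(2n_k+3)}\le2^{-k}.$$
By the Borel–Cantelli lemma, for almost every $\bar t$ this happens for only finitely many $k$. Some such $\bar t$ lies in $Y'_{\bar n}$, and 4.1.2 applies to a tail of its sequence. ∎

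*Proof of Theorem B.* List the clopen subsets of $2^\omega$ as $\langle O_i:i<\omega\rangle$. Define $\iota:2^\omega\to2^\omega$ by letting $\iota(y)(i)=1$ exactly when $y\in O_i$. This is a topological embedding. So $Q=\iota[2^\omega]$ is perfect, and its perfect subsets are the sets $\iota[P]$ with $P$ perfect.

For each one-to-one sequence $\langle O_{i_j}:j<\omega\rangle$ in the family of 4.2.1, put $X=\{i_j:j<\omega\}$ into $\mathcal K$. A sequence independent on $P$ is one-to-one. By compactness of $P$, its set $X$ satisfies $\{z{\restriction}X:z\in\iota[P]\}=2^X$. Thus $\kappa_{\rm BP}\le|\mathcal K|$. Finally, recall that ${\bf cof}(\mathcal M)=\max\{\mathfrak d,{\bf non}(\mathcal M)\}$. ∎

**Conclusion 4.2.2.**

1. *If ${\bf non}(\mathcal M)\le\mathfrak d$ or ${\bf non}(\mathcal N)\le\mathfrak d$, then $\kappa_{\rm BP}=\mathfrak d$.*
2. *In the model of Theorem A, $\kappa_{\rm BP}=\nu$ while $\mathfrak d(R^{\rm sPP})\ge\delta$.*
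3. *Among the ten cardinals of Cichoń's diagram, the provable upper bounds for $\kappa_{\rm BP}$ are exactly ${\bf cof}(\mathcal M)$ and ${\bf cof}(\mathcal N)$. The provable lower bounds are exactly $\mathfrak d$ and the cardinals below it in the diagram.*

*Proof.* Parts (1), (2) and the positive assertions of (3) follow from Theorem B, 3.3.2 and the inequality $\mathfrak d\le\kappa_{\rm BP}$ of [BP].

The other upper bounds are excluded by the model of $\mathfrak d<\kappa_{\rm BP}$ from [RS, 7.5.2] and by the Miller model, where ${\bf non}(\mathcal M)={\bf non}(\mathcal N)<\mathfrak d$.

For the lower bounds, the random model has $\mathfrak d={\bf non}(\mathcal N)=\aleph_1<{\bf cov}(\mathcal N)$. By Theorem B it satisfies $\kappa_{\rm BP}<{\bf cov}(\mathcal N)$. The consistency of $\kappa_{\rm BP}<{\bf non}(\mathcal N)$ is [RS, 7.5.3]. ∎

**Remark 4.2.3.** Theorem A does not treat singular values of $\mathfrak u$ or $\mathfrak m_1$. We also do not know whether $\mathfrak d^+<\kappa_{\rm BP}$ is consistent.

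# List of definitions

- 0.2.1 slalom, hitting, $\Delta_n$, $[E]_n$, wide set, $\pi_e$, $\lessdot_M$;
- 0.2.2 $\mathfrak m_1$, $\mathfrak m_2$, $\lambda$, interesting and almost Ramsey ultrafilters, $\kappa_{\rm BP}$, $\mathfrak d(R^{\rm sPP})$;
- 1.1.1 coherent system, full system, $\bar F(E)$;
- 1.2.1 $\mathbb L(\bar U)$;
- 2.1.1 $\ell$–sequence, catching, $g$–thin set, $\mathbb C_g$;
- 2.2.1 divergent function, $\mathcal W$–extension;
- 4.1.1 independent sequence, cut, ruler.
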